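# On a theorem of Cohen and Paris

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be an irreducible Artin group of spherical type and $W$ its Coxeter group. Cohen and Paris classified the epimorphisms $A\to W$ and deduced that the colored Artin group is characteristic in $A$. Their proof uses theorems of Artin and Zinde, and computer calculations for ten Coxeter graphs. We give a short proof of both results, entirely by hand, which includes the case of the braid groups.

AMS Subject Classification: Primary 20F36; Secondary 20F55. Keywords: Artin groups, reflection groups, epimorphisms, characteristic subgroups.

## 1. Introduction

Artin [Art] found all epimorphisms from the braid group on $n$ strings onto $\mathrm{Sym}_n$, and concluded that the pure braid group is characteristic. Cohen and Paris [CP] extended both results to all irreducible spherical types.

To state their theorems, fix a connected Coxeter graph $\Gamma$ whose Coxeter group $W$ is finite. Its Artin group $A$ has a generator $\sigma_i$ for each node, and the relations $\sigma_i\sigma_j\sigma_i\cdots=\sigma_j\sigma_i\sigma_j\cdots$, with $m_{i,j}$ letters on each side. Sending $\sigma_i$ to the simple reflection $s_i$ defines an epimorphism $\mu:A\to W$, whose kernel is the *colored Artin group* $CA$. Epimorphisms $A\to W$ which differ by an automorphism of $W$ are *equivalent*. Those equivalent to $\mu$ are *ordinary*, and all others are *extraordinary*.

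**Theorem 1.1** (Cohen, Paris, [CP]; Artin, [Art], for type $A_n$). *Extraordinary epimorphisms $A\to W$ exist only for the types in Table 1, and their equivalence classes are the ones listed there.*

| Coxeter type | number of classes | given in Proposition |
|---|---|---|
| $I_2(m)$, $m\equiv 0 \pmod 4$ | 2 | 2.3 |
| $B_n$, $n\ge4$ even | 1 | 3.3 |
| $B_n$, $n\ge3$ odd | 2 | 3.3 |
| $D_n$, $n\ge3$ odd (where $D_3=A_3$) | 2 | 4.1 |
| $H_3$ | 1 | 5.1 |

*Table 1. The classes of extraordinary epimorphisms.*

**Theorem 1.2** (Cohen, Paris, [CP]; Artin, [Art], for type $A_n$). *Every automorphism of $A$ preserves $CA$.*

In [CP], Theorem 1.1 rests on [Art], on Zinde's classification [Zin] of the epimorphisms onto $\mathrm{Sym}_n$ in types $B_n$ and $D_n$, and on computer searches for $B_4$, $B_6$, $D_4$, $D_6$, $F_4$, $H_3$, $H_4$, $E_6$, $E_7$, $E_8$. Theorem 1.2 is then derived from four explicit systems of linear equations, the center of the dihedral Artin groups, and the groups $\mathrm{Aut}(W)$ for types $B_n$ and $D_n$. The sequel [FP] continues with these methods.

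For type $A_n$, Kolay [Kol] found a short proof by determining the smallest non-abelian quotient of the braid group. That stronger problem was recently solved for all spherical types in [GHP] and [HNRSV]. For type $E$, the first of these papers uses GAP, and the second uses the list of finite simple groups below a given order. We know of no earlier proof of Theorem 1.1 that avoids both tools.

Our strategy is to play the many elements commuting with a generator against the small centralizer of a non-involution. For the infinite families this is a count of cosets. For the other types it is a look at eigenvalues in the reflection representation. Theorem 1.2 then follows from one parity argument (Lemma 2.4), applied to three examples.

Besides the basic theory of finite reflection groups [Bou, Hum], we quote the following textbook facts.

- (F1) All automorphisms of $\mathrm{Sym}_n$ are inner if $n\ne6$. An outer automorphism of $\mathrm{Sym}_6$ maps transpositions to involutions without fixed points, and point stabilizers to transitive subgroups [Rot, Ch. 7].
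- (F2) The group $\langle u,v\mid u^2,v^3,(v^{-1}u)^d\rangle$ is $\mathrm{Alt}_4$ for $d=3$, and $\mathrm{Alt}_5\cong \mathrm{PSL}_2(5)$ for $d=5$ [CM].
- (F3) The element $(\sigma_1\cdots\sigma_m)^{m+1}$ is central in the braid group on $m+1$ strings.
- (F4) If $\zeta$ has odd prime order, the roots of unity in $\mathbf Q(\zeta)$ are the $\pm\zeta^k$.

Section 2 contains the general lemmas and the dihedral types, Section 3 the types $A_n$ and $B_n$, Section 4 the type $D_n$, and Section 5 the other types. Type $A_1$ is trivial.

Several ingredients are borrowed. Lemmas 2.1 and 2.2, Proposition 2.3 and the action of $A$ used in Lemma 2.4 are essentially in [CP]; we reprove them. Treating permutations first and signs afterwards is the plan of [Lin] and [CP]. Bounding a centralizer from below in Proposition 3.1 is Kolay's idea [Kol], although our count is different and needs no base cases. The use of an element of large prime order goes back to [Art], and eigenspaces of generators are a standard tool for braid group representations [For]. The parity in Lemma 2.4 is akin to the absence of 2-torsion in $A/[CA,CA]$ [GGO, Mar].

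## 2. Artin groups of dihedral type

We first fix notation and prove two lemmas valid for all types. The group $W$ acts absolutely irreducibly by isometries on a Euclidean space $V$, whose dimension is the rank. A *root* is a unit vector normal to a reflecting hyperplane. Throughout, $\varphi:A\to W$ is an epimorphism and $x_i=\varphi(\sigma_i)$.

Two group elements $x,y$ *braid* if $xyx=yxy$. In that case $xy$ conjugates $x$ to $y$. Moreover, $u=xyx$ and $v=xy$ generate $\langle x,y\rangle$, and $u^2=v^3$ is central in this group.

**Lemma 2.1.** *The epimorphism $\varphi$ is ordinary if and only if $x_i^2=1$ for all $i$.*

**Proof.** If all $x_i^2=1$, then $\varphi=a\circ\mu$ for a surjective endomorphism $a$ of the finite group $W$, and $a$ is bijective. The converse is clear. $\square$

**Lemma 2.2.** *Suppose that all edges of $\Gamma$ have odd labels, and let $z_i$ be elements of a group which satisfy the relations of $A$. Then the $z_i$ are conjugate in the group they generate. If $z_i$ and $z_j$ commute for some edge $\{i,j\}$, then all $z_i$ are equal.*

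*In particular, the $x_i$ have determinant $-1$, and $x_i,x_j$ do not commute if $i,j$ are adjacent.*

**Proof.** Two elements satisfying a relation of odd length are conjugate, and they are equal if they commute. Suppose $z_i=z_j$ for an edge $\{i,j\}$. As $\Gamma$ is a tree, any other neighbor $k$ of $j$ is not adjacent to $i$. So $z_k$ commutes with $z_i=z_j$, whence $z_k=z_j$. In this way the equality spreads over $\Gamma$. The last assertion holds because the $x_i$ generate $W$. $\square$

**Proposition 2.3.** *For type $I_2(m)$, $m\ge3$, extraordinary epimorphisms exist if and only if $4\mid m$. There are then two classes, represented by $(x_1,x_2)=(s_1,s_2s_1)$ and $(x_1,x_2)=(s_1s_2,s_2)$.*

**Proof.** Two rotations do not generate $W$, and two reflections give an ordinary epimorphism. So we must consider a reflection together with a rotation of order $m$. These are not conjugate, so $m$ must be even. The products $x_1x_2$ and $x_2x_1$ are distinct reflections, so the relation $(x_1x_2)^{m/2}=(x_2x_1)^{m/2}$ holds exactly when $m/2$ is even. Since $\mathrm{Aut}(W)$ is transitive on pairs formed by a reflection and a rotation of order $m$, the class depends only on which $x_i$ is the rotation. $\square$

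We now introduce the tool for Theorem 1.2. Call $\varphi$ *obstructed* if there are $g,h\in A$, an integer $k\ge1$ and a root $\alpha$ such that
$$hg^k=g^kh,\qquad \varphi(g)\alpha=\alpha,\qquad \varphi(g)\beta=-\beta\quad\text{for }\beta=\varphi(h)\alpha .$$
This property is unchanged if $\varphi$ is conjugated by an isometry normalizing $W$.

**Lemma 2.4.** *An obstructed epimorphism is not of the form $\mu\circ\Phi$ with $\Phi$ an endomorphism of $A$. Consequently, if all extraordinary epimorphisms are obstructed, then $CA$ is characteristic.*

**Proof.** If $\mu\circ\Phi$ is obstructed by $g,h$, then $\mu$ is obstructed by $\Phi(g),\Phi(h)$. So we must show that $\mu$ is not obstructed.

Say that $w\in W$ *flips* a root $\gamma$ if one of $\gamma,w\gamma$ is positive and the other is negative. Let $\sigma_i$ permute the pairs $(\gamma,l)$, with $\gamma$ a root and $l\in\mathbf Z$, by
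$$\sigma_i(\gamma,l)=\begin{cases}(s_i\gamma,\,l+1)&\text{if $s_i$ flips $\gamma$,}\\ (s_i\gamma,\,l)&\text{otherwise.}\end{cases}$$
When the letters of a reduced word are applied in turn, a root is flipped at most once. So the permutation given by a reduced word depends only on the element of $W$ it represents. The two sides of a defining relation of $A$ are reduced words for the same element, so we obtain an action of $A$. It has the form
$$g(\gamma,l)=(\mu(g)\gamma,\ l+\theta(g,\gamma)).$$
Here $\theta(g,-\gamma)=\theta(g,\gamma)$, and $\theta(g,\gamma)$ is odd exactly when $\mu(g)$ flips $\gamma$.

Suppose that $g,h,k,\alpha,\beta$ obstruct $\mu$. Applying $hg^k=g^kh$ to $(\alpha,0)$ gives
$$k\,\theta(g,\alpha)+\theta(h,\alpha)=\theta(h,\alpha)+k\,\theta(g,\beta).$$
This is impossible, because $\theta(g,\alpha)$ is even and $\theta(g,\beta)$ is odd.

For the last assertion, let $\Phi\in\mathrm{Aut}(A)$. Then $\mu\circ\Phi$ is not obstructed, so it is ordinary, and $\Phi^{-1}(CA)=\mathrm{Ker}(\mu\circ\Phi)=CA$. $\square$

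**Proposition 2.5.** *Theorem 1.2 holds for type $I_2(m)$.*

**Proof.** Let $\varphi$ be extraordinary, so that $4\mid m$. Take $g=\sigma_1\sigma_2$ and $k=m/2$. Then $g^k$ is central in $A$, and $\varphi(g)$ is a reflection, with root $\beta$ say. Choose $h$ such that $\varphi(h)$ is a rotation by $\pi/2$. The root $\alpha=\varphi(h)^{-1}\beta$ is fixed by $\varphi(g)$, so $\varphi$ is obstructed. $\square$

## 3. Artin groups of types $A_n$ and $B_n$

A *chain* of length $m\ge2$ in a group is a sequence $y_1,\dots,y_m$ in which consecutive terms braid, non-consecutive terms commute, and $y_1\ne y_2$. By Lemma 2.2, the terms are conjugate, and consecutive terms never commute. The relations give
$$y_j\,(y_i\cdots y_k)=(y_i\cdots y_k)\,y_{j-1}\qquad\text{for } i<j\le k. \tag{$*$}$$

**Proposition 3.1** (Artin, [Art]). *Let $n\ge3$, $n\ne4$, and let $y_1,\dots,y_{n-1}$ be a chain in $\mathrm{Sym}_n$. Then $(i,i+1)\mapsto y_i$ extends to an automorphism of $\mathrm{Sym}_n$. In particular, Theorems 1.1 and 1.2 hold for type $A_{n-1}$.*

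The proof depends on the following count.

**Lemma 3.2.** *Let $y_1,\dots,y_m$ be a chain in a finite group, with terms of order $d$. For $1\le k<m$, the group $G_k=\langle y_1,\dots,y_k\rangle$ has order at least $d\,(k+1)!/2$.*

**Proof.** As $|G_1|=d$, it suffices to show that $H=G_{k-1}$ has index at least $k+1$ in $G_k$ for $2\le k<m$. We have $y_k\notin H$, because $y_{k+1}$ commutes with $H$ but not with $y_k$.

Put $t_i=y_i\cdots y_k$ for $i\le k$, and $t_{k+1}=1$. Suppose that $t_iH=t_jH$ with $i<j$, and choose $j$ maximal. If $j\le k$, then $(*)$ gives
$$t_{j+1}H=y_j^{-1}t_jH=y_j^{-1}t_iH=t_iy_{j-1}^{-1}H=t_iH,$$
contrary to maximality. So $j=k+1$. But then $t_i\in H$, and hence $y_k\in H$, a contradiction. Thus the $k+1$ cosets $t_iH$ are distinct. $\square$

**Proof of Proposition 3.1.** It is enough to show that the $y_i$ have order $d=2$. They then define an endomorphism of $\mathrm{Sym}_n$ with non-abelian image, which is injective since $n\ne4$. For $n=3$, conjugate elements which do not commute are transpositions.

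Let $n\ge5$ and suppose $d\ge3$. Let $C$ be the centralizer of $y=y_{n-1}$. Some point $a$ lies on a cycle of $y$ of length at least 3, and the value of an element of $C$ at $a$ determines its values at $y(a)$ and $y^2(a)$. This bounds $|C|$ from above. Since $C$ contains $G_{n-3}$, Lemma 3.2 bounds it from below:
$$d\,(n-2)!/2\ \le\ |C|\ \le\ n\,(n-3)!.$$
Hence $d(n-2)\le2n$, which leaves only $d=3$ and $n=5$ or $6$. In these cases $|C|=6$ or $18$, whereas the lower bound is $9$ or $36$, respectively. $\square$

Now let $\Gamma=B_n$, $n\ge3$. We number the nodes $0,1,\dots,n-1$ along the path, with the label 4 on the edge $\{0,1\}$. The group $W=W(B_n)$ consists of the signed permutation matrices on $\mathbf R^n$, with basis $e_1,\dots,e_n$. For $w\in W$, let $\mathrm{sgn}(w)$ be the sign of its underlying permutation. Write $y_i\in\mathrm{Sym}_n$ for the permutation underlying $x_i$.

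Let $c$ be the reflection $e_1\mapsto-e_1$. Let $\rho_i$ be the quarter turn $e_i\mapsto e_{i+1}\mapsto-e_i$, fixing the other basis vectors. We have
$$\rho_1\rho_2\rho_1=\rho_2\rho_1\rho_2:\quad e_1\leftrightarrow e_3,\quad e_2\mapsto-e_2, \tag{$**$}$$
and likewise for the other indices, so $\rho_1,\dots,\rho_{n-1}$ is a chain. The $\rho_i^2$ generate the diagonal sign matrices of determinant 1. Hence the $\rho_i$ generate $W(B_n)\cap SO(n)$.

**Proposition 3.3.** *For type $B_n$, $n\ge3$, the classes of extraordinary epimorphisms are represented by*
$$(x_0,x_1,\dots,x_{n-1})=(c,\rho_1,\dots,\rho_{n-1})$$
*and, if $n$ is odd, also by $(-1,\rho_1,\dots,\rho_{n-1})$.*

We prepare the proof with a lemma on signs.

**Lemma 3.4.** *Let $x_1,\dots,x_{n-1}$ be a chain in $W(B_n)$, $n\ge3$, with $y_i=(i,i+1)$ and $x_1^2\ne1$. After conjugation by a diagonal sign matrix, $x_i=\varepsilon\rho_i$ for all $i$, with one and the same sign $\varepsilon$.*

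**Proof.** For $j\ge3$, write $x_1e_j=\varepsilon_je_j$. Since $x_1$ commutes with $x_3,\dots,x_{n-1}$, all $\varepsilon_j$ have the same value $\varepsilon$. As $x_1^2\ne1$, it follows that $x_1=\varepsilon\rho_1^{\pm1}$. The conjugates of $\rho_1$ in $W(B_n)$ are the quarter turns in the coordinate planes, so $x_i=\varepsilon\rho_i^{\pm1}$. Changing the signs of $e_2,\dots,e_n$ in turn, where necessary, makes all exponents $+1$. $\square$

**Proof of Proposition 3.3.** The listed tuples satisfy the relations, because $c\rho_1$ is an involution and $c$ commutes with $\rho_2,\dots,\rho_{n-1}$. They generate $W$, because $\det x_0=-1$. They are extraordinary, and they are inequivalent since $x_0$ is central in just one of them.

Conversely, let $\varphi$ be extraordinary. If $y_1=y_2$, then $y_1=\dots=y_{n-1}$, and this element commutes with $y_0$. That is impossible, as the $y_i$ generate $\mathrm{Sym}_n$. So $y_1,\dots,y_{n-1}$ is a chain.

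*Step 1: up to conjugation, $y_0=1$ and $y_i=(i,i+1)$ for $i\ge1$.*

If $n=3$, we may take $y_1=(1,2)$ and $y_2=(2,3)$. Then $y_0\in\{1,y_2\}$, and $y_0=y_2$ violates the relation $(y_0y_1)^2=(y_1y_0)^2$.

Let $n\ge4$, and put $K=\langle y_2,\dots,y_{n-1}\rangle$. If $n\ge5$, then $K$ is the image of a point stabilizer under the automorphism of Proposition 3.1. If $n=4$, then $K$ is non-abelian with cyclic abelianization, so it is a point stabilizer, $\mathrm{Alt}_4$ or $\mathrm{Sym}_4$. In all cases $K$ has trivial centralizer, so $y_0=1$. Thus $x_0$ is diagonal, and its entries are constant on the orbits of $K$.

If $n$ is even, then $K$ is intransitive. For otherwise $x_0=\pm1$ would lie in the kernel of the surjection $(\det,\mathrm{sgn}):W\to\{\pm1\}^2$, and the conjugate elements $x_1,\dots,x_{n-1}$ could not generate its image. For $n=4$ this shows that $K\cong\mathrm{Sym}_3$, so $y_1,y_2,y_3$ are transpositions, and they generate $\mathrm{Sym}_4$. So for every $n\ge4$, the map $(i,i+1)\mapsto y_i$ extends to an automorphism of $\mathrm{Sym}_n$. By (F1) and the intransitivity of $K$ for $n=6$, it is inner.

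*Step 2: the signs.*

The matrix $x_0$ is diagonal and commutes with $x_2,\dots,x_{n-1}$, so $x_0\in\{\pm1,\pm c\}$. By Lemma 2.1, $x_1^2\ne1$. By Lemma 3.4, we may assume $x_i=\varepsilon\rho_i$ for $i\ge1$.

If $\chi:W\to\{\pm1\}$ is a homomorphism with $\chi(-1)=1$, then $w\mapsto\chi(w)w$ is an automorphism of $W$. Using $\chi=\mathrm{sgn}$, we arrange that $\varepsilon=1$. Surjectivity then forces $\det x_0=-1$. So $x_0=c$, or $x_0=-1$ with $n$ odd, or $x_0=-c$ with $n$ even. The last case is carried to the first by $\chi=\det$. $\square$

**Lemma 3.5.** *In type $B_n$ or $D_n$, an epimorphism with $x_1=\varepsilon\rho_1$ and $x_2=\varepsilon\rho_2$ is obstructed.*

Type $D_n$ is numbered as in Section 4, so that in both types $\sigma_1$ and $\sigma_2$ braid.

**Proof.** Take $g=\sigma_1\sigma_2\sigma_1$, $k=2$, $h=\sigma_1^2$ and $\alpha=(e_1+\varepsilon e_3)/\sqrt2$. Then $h$ commutes with $g^2$, and $\beta=\rho_1^2\alpha=(-e_1+\varepsilon e_3)/\sqrt2$. By $(**)$, $\varphi(g)$ fixes $\alpha$ and sends $\beta$ to $-\beta$. $\square$

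**Proposition 3.6.** *Theorem 1.2 holds for type $B_n$.*

**Proof.** In the proof of Proposition 3.3, we brought every extraordinary epimorphism to the form $x_i=\varepsilon\rho_i$ $(i\ge1)$ by conjugation alone. So Lemmas 3.5 and 2.4 apply. $\square$

## 4. Artin groups of type $D_n$

Let $\Gamma=D_n$, $n\ge3$, where $D_3=A_3$. The nodes $1,\dots,n-1$ form a path, and the node $0$ is joined to $2$. The group $W$ consists of the elements of $W(B_n)$ with an even number of entries $-1$. It is normal in $W(B_n)$, so conjugation by $W(B_n)$ preserves equivalence classes. We keep the notation $y_i$ and $\rho_i$.

**Proposition 4.1.** *For type $D_n$, $n\ge3$, extraordinary epimorphisms exist if and only if $n$ is odd. There are then two classes, represented by*
$$(x_0,x_1,\dots,x_{n-1})=(-\rho_1^{\pm1},-\rho_1,\dots,-\rho_{n-1}).$$

The next lemma serves for $D_4$, and again in Section 5.

**Lemma 4.2.** *Let $x\in O(4)$ have determinant $-1$. Then $1$ and $-1$ are eigenvalues of $x$ of odd multiplicity. If $x^2\ne1$, every matrix commuting with $x$ is a polynomial in $x$; in particular, the centralizer of $x$ is abelian.*

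**Proof.** The non-real eigenvalues come in conjugate pairs, which gives the first assertion. If $x^2\ne1$, there is such a pair, so $x$ has four distinct eigenvalues. $\square$

**Proof of Proposition 4.1.** For $n$ odd, the $-\rho_i$ lie in $W$. They generate it, since their squares generate its diagonal subgroup and their permutations generate $\mathrm{Sym}_n$. Conjugation by $c$ inverts $\rho_1$ and fixes the other $\rho_i$, so both tuples satisfy the relations. They are extraordinary, and they are inequivalent since $x_0=x_1$ in just one of them.

Conversely, let $\varphi$ be extraordinary. By Lemmas 2.1 and 2.2, $x_1^2\ne1$ and $\det x_1=-1$.

*Case 1: $n\ne4$.* By Lemma 2.2, $y_1,\dots,y_{n-1}$ is a chain, so Proposition 3.1 applies.

Suppose that the resulting automorphism is outer. Then $n=6$ and $y_1$ is an involution without fixed points. Its centralizer $\langle y_1,y_3,y_4,y_5\rangle$ is therefore transitive. The diagonal matrix $x_1^2\ne1$ commutes with $x_1,x_3,x_4,x_5$, so it equals $-1$. Then $x_1$ has no real eigenvalue, contrary to $\det x_1=-1$.

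So we may assume $y_i=(i,i+1)$ and, by Lemma 3.4, $x_i=\varepsilon\rho_i$ for $i\ge1$. From $\det x_1=-1$ we get that $\varepsilon=-1$ and $n$ is odd. The transposition $y_0$ commutes with $y_1,y_3,\dots,y_{n-1}$, so $y_0=(1,2)$, as $n\ne4$. Since $x_0$ is conjugate to $-\rho_1$, we conclude that $x_0=-\rho_1^{\pm1}$.

*Case 2: $n=4$.* By Lemma 4.2, $x_0$ and $x_3$ are polynomials in $x_1$. So $\langle x_1,x_2\rangle$ is absolutely irreducible on $V$. Put $u=x_1x_2x_1$ and $v=x_1x_2$. The central element $u^2=v^3$ is a scalar. Since $\det u=-1$, Lemma 4.2 shows that this scalar is $1$ and that one of the two eigenspaces of $u$ is a line $L$. Hence $u$ preserves every subspace containing $L$. The proper subspace $L+vL+v^2L$ is thus invariant under $u$ and $v$, a contradiction. $\square$

**Proposition 4.3.** *Theorem 1.2 holds for type $D_n$, $n\ge3$.*

**Proof.** We have just seen that every extraordinary epimorphism is conjugate under $W(B_n)$ to one with $x_i=-\rho_i$ for $i\ge1$. So Lemmas 3.5 and 2.4 apply. $\square$

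## 5. The remaining types

The nodes of $H_3$ and $H_4$ are numbered $1,2,\dots$ along the path, with the label 5 on the edge $\{1,2\}$. For $F_4$ and $E_n$ we follow [Bou]. Thus $F_4$ is the path $1,2,3,4$ with the label 4 on $\{2,3\}$, and $E_n$ is the path $1,3,4,\dots,n$ with the node $2$ joined to $4$.

For $H_3$ we have $W=\{\pm1\}\times R$, where $R\cong\mathrm{PSL}_2(5)$ is the rotation group of the icosahedron.

**Proposition 5.1.** *For type $H_3$, there is exactly one class of extraordinary epimorphisms. It is represented by $x_i=-y_i$, where $y_i\in R\cong\mathrm{PSL}_2(5)$ are*
$$y_1=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad y_2=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad y_3=y_1^{-1}.$$

**Proof.** These elements have order 5 and generate $R$. The elements $y_2$ and $y_3$ braid. Modulo 5 we have $y_2y_1y_2y_1y_2=\begin{pmatrix}0&3\\3&0\end{pmatrix}$, which equals its transpose $y_1y_2y_1y_2y_1$. So the $x_i$ satisfy the relations. The group they generate contains its commutator subgroup $R$ and an element outside $R$, so it is $W$.

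Conversely, let $\varphi$ be extraordinary. By Lemma 2.2, $x_i=-y_i$, where the $y_i$ are conjugate rotations generating $R$. Their order $d$ is 3 or 5. As $y_1$ and $y_3$ commute, they have the same axis, so $y_1=y_3^{\pm1}$. If $y_1=y_3$, then $y_1$ and $y_2$ satisfy the relations of lengths 3 and 5, and cancellation shows that they commute. This contradicts Lemma 2.2, so $y_1=y_3^{-1}$.

Thus $u=y_2y_3y_2$ and $v=y_2y_3$ generate $R$. The element $u^2=v^3$ is central, hence trivial, and $v^{-1}u=y_2$ has order $d$. By (F2), $d=5$ and these relations present $R$. So the pair $(u,v)$, and with it the triple $(y_1,y_2,y_3)$, is unique up to an automorphism of $R$. Such an automorphism extends to $W$. $\square$

**Proposition 5.2.** *Theorem 1.2 holds for type $H_3$.*

**Proof.** Let $\varphi$ be extraordinary, and take $g=\sigma_2\sigma_3\sigma_2$ and $k=2$. In the notation above, $u$ is a half turn, so $\varphi(g)=-u$ is a reflection, with root $\beta$ say. The group $W$ is transitive on the roots, and the roots of $s_1$ and $s_3$ are orthogonal. So some root $\alpha$ is orthogonal to $\beta$. Since $x_2$ and $x_3$ generate $W$, there is $h\in\langle\sigma_2,\sigma_3\rangle$ with $\varphi(h)\alpha=\beta$. It commutes with $g^2$, so $\varphi$ is obstructed, and Lemma 2.4 applies. $\square$

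**Proposition 5.3.** *There is no extraordinary epimorphism for the types $H_4$, $F_4$, $E_6$, $E_7$, $E_8$.*

For type $E$ we need the following lemma.

**Lemma 5.4.** *Let $G$ be a finite subgroup of $GL_n(\mathbf Q)$, and let $p$ be an odd prime with $n<2(p-1)$. If $x\in G$ commutes with a chain of length $p-1$ in $G$, then $x^2$ is the identity on a subspace of dimension $p-1$.*

**Proof.** Let $H$ be generated by the chain $y_1,\dots,y_{p-1}$, and put $\delta=y_1\cdots y_{p-1}$. By (F3), $\delta^p$ is central in $H$. By $(*)$, $\delta y_1\delta^{-1}=y_2$, so $\delta$ is not central. Hence some power $g$ of $\delta$ has $p$-power order and is not central in $H$.

The cyclotomic polynomial of order $p^a$ has degree $p^{a-1}(p-1)$, and $n<2(p-1)$. So $g$ has order $p$, and $\mathbf Q^n=M\oplus F$, where $F$ is the fixed space of $g$ and $M=\mathrm{Im}(g-1)$ has dimension $p-1$. The space $M$ is a line over $\mathbf Q(\zeta)$, with $g$ acting as a primitive $p$-th root of unity $\zeta$.

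The element $x$ commutes with $g$, so it preserves $M$ and $F$. By (F4), it acts on $M$ as $\pm g^k$ for some $k$. Its order $r$ on $F$ is prime to $p$, since $\dim F<p-1$. Comparing on $M$ and on $F$ gives $g^{2rk}=x^{2r}$. This element commutes with $H$, and $g$ does not, so $p\mid k$. Thus $x=\pm1$ on $M$. $\square$

**Proof of Proposition 5.3.** By Lemma 2.1, we must show that all $x_i^2=1$.

$H_4$. By Lemma 2.2, $\det x_1=-1$, and $x_3,x_4$ do not commute. Both commute with $x_1$, so $x_1^2=1$ by Lemma 4.2. The other $x_i$ are conjugate to $x_1$.

$F_4$. Let $f,f':W\to\mathrm{Sym}_3$ be the epimorphisms obtained by killing $s_3,s_4$ and $s_1,s_2$, respectively. The characters $\mathrm{sgn}\circ f$ and $\mathrm{sgn}\circ f'$ are distinct, and their product is $\det$.

If $f(x_1)=f(x_2)$, this element commutes with all $f(x_i)$, so it is trivial. Otherwise $f(x_1)$ and $f(x_2)$ are distinct transpositions. They commute with $f(x_4)$, so $f(x_4)=1$, and hence $f(x_3)=1$. The same holds with the pairs $(x_1,x_2)$ and $(x_4,x_3)$ interchanged. Thus $f$ kills one pair and sends the other to two distinct transpositions, and so does $f'$. They kill different pairs, since their sign characters differ.

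It follows that all $x_i$ have determinant $-1$ and that neither pair commutes. Now $x_1$ commutes with $x_3,x_4$, and $x_4$ commutes with $x_1,x_2$. By Lemma 4.2, $x_1^2=x_4^2=1$. Finally, $x_2$ is conjugate to $x_1$, and $x_3$ to $x_4$.

$E_6$, $E_7$, $E_8$. Suppose that the $x_i$, which are conjugate, are not involutions. Let
$$U_i=\mathrm{Im}(x_i^2-1)=\mathrm{Ker}(x_i^2-1)^\perp .$$
This space accounts for the non-real eigenvalues of $x_i$, so its dimension is even and positive.

Take $p=5$ for $E_6$ and $E_7$, and $p=7$ for $E_8$. The element $x_1$ commutes with the chain $x_2,x_4,x_5,\dots,x_{p+1}$, of length $p-1$. Since $W$ is defined over $\mathbf Q$, Lemma 5.4 gives $\dim U_1\le n-(p-1)\le3$. So each $U_i$ is a plane, on which $x_i$ acts as a rotation other than $\pm1$.

Let $i,j$ be distinct non-adjacent nodes. Then $x_j$ commutes with $x_i$, so it preserves $U_i$ and acts on it as a rotation. If this rotation is $\pm1$, then $U_i\perp U_j$. Otherwise $U_i=U_j$.

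We exclude the second possibility. Put $P=U_i=U_j$ and $J=\{l: U_l=P\}$. Suppose that a node $k\notin J$ is adjacent to $l\in J$ but not to $l'\in J$. Then $x_k$ preserves $U_{l'}=P$, so $U_k=x_lx_kU_l=P$, a contradiction. Thus a node outside $J$ is adjacent to all of $J$ or to none of it. In $E_n$ no two nodes have the same neighbors, so some node is adjacent to exactly one of $i,j$, and this node must lie in $J$. Hence $J$ contains an edge. As $\Gamma$ has no triangles, no node outside $J$ is adjacent to $J$, so $J$ contains all nodes. But then $P$ is $W$-invariant, contrary to irreducibility.

So non-adjacent nodes have orthogonal planes. The nodes $2,3,5$ of $E_6$, and the nodes $2,3,5,7$ of $E_7$ and $E_8$, are pairwise non-adjacent. For $E_7$ this gives four orthogonal planes in dimension 7, which is absurd. For $E_6$ and $E_8$, the space $V$ is the direct sum of these planes, and $x_2$ acts on each as a rotation. Hence $\det x_2=1$, contrary to Lemma 2.2. $\square$

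**Corollary 5.5.** *Theorem 1.2 holds for the types $H_4$, $F_4$, $E_6$, $E_7$, $E_8$.*

**Proof.** Combine Proposition 5.3 with Lemma 2.4. $\square$

All connected Coxeter graphs of spherical type have now been covered, so Theorems 1.1 and 1.2 are proved.

## References

[Art] E. Artin, *Braids and permutations*, Ann. of Math. **48** (1947), 643–649.

[Bou] N. Bourbaki, *Groupes et algèbres de Lie, Chapitres 4, 5 et 6*, Hermann, Paris, 1968.

[CP] A. M. Cohen, L. Paris, *On a theorem of Artin*, J. Group Theory **6** (2003); arXiv:math/0204242.

[CM] H. S. M. Coxeter, W. O. J. Moser, *Generators and relations for discrete groups*, 4th ed., Springer, 1980.

[For] E. Formanek, *Braid group representations of low degree*, Proc. London Math. Soc. **73** (1996), 279–322.

[FP] N. Franco, L. Paris, *On a theorem of Artin, II*, J. Group Theory **9** (2006); arXiv:math/0411193.

[GHP] F. Gavazzi, I. Haladjian, L. Paris, *Smallest quotients and profinite rigidity of irreducible spherical type Artin groups*, arXiv:2609.25940.

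[GGO] D. L. Gonçalves, J. Guaschi, O. Ocampo, *Quotients of the Artin braid groups and crystallographic groups*, arXiv:1503.04527.

[HNRSV] S. Hughes, T. Ng, K. Ragosta, N. Scherich, Y. Verberne, *Spherical and affine Artin groups, finite quotients, and the isomorphism problem*, arXiv:2609.27171.

[Hum] J. E. Humphreys, *Reflection groups and Coxeter groups*, Cambridge University Press, 1990.

[Kol] S. Kolay, *Smallest non-cyclic quotients of braid and mapping class groups*, Geom. Topol. **27** (2023); arXiv:2110.02162.

[Lin] V. Y. Lin, *Artin braids and related groups and spaces*, Algebra. Topology. Geometry, Vol. 17, VINITI, Moscow, 1979, 159–227.

[Mar] I. Marin, *Crystallographic groups and flat manifolds from complex reflection groups*, arXiv:1509.06213.

[Rot] J. J. Rotman, *An introduction to the theory of groups*, 4th ed., Springer, 1995.

[Zin] V. M. Zinde, *Some homomorphisms of the Artin groups of the series $B_n$ and $D_n$ into groups of the same series and into symmetric groups*, Uspehi Mat. Nauk **32** (1977), 189–190.
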